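\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\dd}{\mathrm d}
\newcommand{\hT}{\widehat T}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\capa}{cap}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}

\begin{document}

\title{Brownian motion on $\R$-trees without local compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

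\begin{abstract}
Athreya, Eckhoff and Winter constructed Brownian motion on locally compact $\R$-trees with a Radon speed measure. We give a necessary and sufficient condition for its existence on an arbitrary $\R$-tree with an arbitrary Borel measure. The paths are continuous in the weak topology of the tree, and they are continuous in the metric exactly when the tree is locally compact. Conversely, every regular diffusion on an $\R$-tree is symmetric and is determined by a scale metric, a speed measure and a killing measure. This extends the Feller--It\^o--McKean classification from intervals to all $\R$-trees.
\end{abstract}
\maketitle

\section{Introduction and main results}

Consider a strong Markov process with continuous paths on an interval which can reach every point from every other point. By the theory of Feller, It\^o and McKean \cite{IM65}, it is described by a scale function $s$, a speed measure $\nu$ and a killing measure $\kappa$. It is $\nu$-symmetric with Dirichlet form
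\[
 \frac12\int\Big(\frac{\dd f}{\dd s}\Big)^2\dd s+\int f^2\,\dd\kappa ,
\]
and one knows exactly which triples $(s,\nu,\kappa)$ occur (see also \cite{Fuk10}). In this paper we prove the corresponding statements for all $\R$-trees.

Brownian motion on a continuum tree was defined by Aldous \cite{Ald91}, and constructed on the continuum random tree in \cite{Kre95} (see also \cite{Cro08}). Kigami \cite{Kig95} treated complete, locally compact trees. The work closest to ours is that of Athreya, Eckhoff and Winter. Their main theorem \cite[Theorem~1]{AEW13} provides a Brownian motion on an $\R$-tree $(T,r)$ with speed measure $\nu$ under two hypotheses:
\begin{itemize}
\item[(A1)] $(T,r)$ is locally compact;
\item[(A2)] $\nu$ is finite on compact sets and has full support.
\end{itemize}
The construction was extended to trees with edges in \cite{ALW17}, and it is now part of the theory of resistance forms \cite{Kig12,Cro18,Nod23,Ois26}. The processes in all these works live on locally compact spaces. Beyond that setting particular processes are known, notably Walsh's Brownian motion \cite{Wal78} and the diffusions of Evans \cite{Eva00}, whose height is a linear Brownian motion. In the converse direction, diffusions on finite metric graphs are described by scale functions, speed measures and gluing conditions at the vertices \cite{FW93,Ana25}. We know of no such classification for trees with dense branch points, even compact ones.

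We replace (A1) and (A2) by a condition which is necessary and sufficient (Theorem~\ref{T:exist}). We then show that, up to a change of scale and killing, there are no other regular diffusions on $\R$-trees (Theorem~\ref{T:class}). The metric topology is the wrong one for this purpose: paths which are continuous in the metric force (A1) and (A2) (Theorem~\ref{T:cont}). We use the weak topology instead. It need not be locally compact either, and functions of finite energy need not be weakly continuous, but the Dirichlet form turns out to be quasi-regular. Finally, the resistance to the boundary decides whether a tree carries no Brownian motion, transient ones or recurrent ones (Theorem~\ref{T:res}).

\subsection{Set-up}

We first fix the terminology.

\medskip
{\bf $\R$-tree and length measure:} An $\R$-tree is a metric space $(T,r)$ in which any two points $a,b$ are joined by a unique arc $[a,b]$, and this arc is isometric to an interval. We write $]a,b[$ and $[a,b[$ for the open and half-open arcs, and $c(a,b,x)$ for the point of $[a,b]$ closest to $x$. We assume that $T$ has at least two points and is separable. The latter is no loss of generality (Remark~\ref{R:sep}). We fix a root $\rho\in T$, which we are free to change, and put $x\wedge y:=c(\rho,x,y)$. The length measure $\lambda$ is carried by the union of the open arcs and satisfies $\lambda([a,b])=r(a,b)$. Another metric on $T$ is \emph{compatible} if it makes $T$ an $\R$-tree with the same arcs $[a,b]$.

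\medskip
{\bf The weak topology:} This is the coarsest topology for which all maps $c(a,b,\cdot):T\to[a,b]$ are continuous. It is also called the observers' topology \cite{FJ04,CHL07}. It is the same for all compatible metrics and has the same Borel sets as the metric topology. With it, $T$ is a dense subspace of a compact metrizable space $\hT$, which consists of the completion of $T$ and the ends at infinity (see Subsection~\ref{S:weak}). We put $\partial T:=\hT\setminus T$.

\medskip
{\bf Regular diffusions:} Consider paths $X$ which are $T$-valued and weakly continuous on $[0,\zeta)$ and equal a cemetery point from time $\zeta\in[0,\infty]$ on. Functions on $T$ vanish at the cemetery. A \emph{diffusion} is a universally measurable family $(\PP^x)_{x\in T}$ of laws on such paths, with $\PP^x\{X_0=x\}=1$, which is strong Markov for the right-continuous canonical filtration. Put
\[
 \tau_b:=\inf\{t\ge0:X_t=b\},\qquad p_b(x):=\PP^x\{\tau_b<\infty\},
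\]
and let $U_\alpha f(x):=\EE^x\int_0^\infty e^{-\alpha t}f(X_t)\,\dd t$ be the resolvent. The diffusion is \emph{regular} if $p_b(x)>0$ for all $b,x\in T$. It has \emph{no killing inside} if, for every starting point, almost surely on $\{\zeta<\infty\}$ the path has no weak limit in $T$ as $t\uparrow\zeta$.

\begin{definition}[Scale, speed and Brownian motion]\label{D:BM}
Let $\nu$ be a Borel measure on $T$. A regular diffusion has \emph{scale} $r$ and \emph{speed measure} $\nu$ if, for all $b,x\in T$ and all Borel $f\ge0$,
\begin{equation}\label{e:occ}
 \EE^x\int_0^{\tau_b}f(X_t)\,\dd t
 =2\int\nu(\dd y)\,f(y)\,p_b(x)p_b(y)\int_{[b,c(b,x,y)]}\frac{\dd\lambda}{p_b^2}.
\end{equation}
If in addition it has no killing inside, it is a \emph{$\nu$-Brownian motion on $(T,r)$}.
\end{definition}

On an interval, \eqref{e:occ} is the classical formula for the Green function. If $p_b\equiv1$, its right hand side is $2\int r(b,c(b,x,y))f(y)\,\nu(\dd y)$, and we recover the occupation time formula of \cite{Ald91,AEW13,ALW17}. Symmetry is not part of the definition.

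\medskip
{\bf The Dirichlet form:} Let $\cF$ be the space of functions of the form $f(x)=f(\rho)+\int_{[\rho,x]}\nabla f\,\dd\lambda$ with $\nabla f\in L^2(\lambda)$. As in \cite{AEW13}, put
\[
 \cE(f,u):=\frac12\int\nabla f\,\nabla u\,\dd\lambda,\qquad \cE(f):=\cE(f,f).
\]
Neither $\cF$ nor $\cE$ depends on the root. Let $\cF_c$ consist of those $f\in\cF$ which vanish outside a \emph{weakly} compact subset of $T$. Given Borel measures $\nu,\kappa$ on $T$ and $\alpha\ge0$, put
\[
 \cC:=\cF_c\cap L^2(\nu+\kappa),\qquad
 \cE_\alpha(f,u):=\cE(f,u)+\int fu\,\dd(\kappa+\alpha\nu).
\]
Let $\cD$ be the $\cE_1$-closure of $\cC$ in $\cF\cap L^2(\nu+\kappa)$. Its elements are functions defined at every point.

\begin{definition}[Admissible triple]
The triple $(r,\nu,\kappa)$ is \emph{admissible} if
\begin{itemize}
\item[(B1)] for every $x\in T$ there is $f\in\cC$ with $f(x)\ne0$;
\item[(B2)] the only $f\in\cF$ which vanishes $\nu$-almost everywhere is $f\equiv0$.
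\end{itemize}
A diffusion is \emph{associated} with the triple if $U_\alpha f\in\cD$ and $\cE_\alpha(U_\alpha f,u)=\int fu\,\dd\nu$ for all $\alpha>0$, all bounded Borel $f\in L^2(\nu)$ and all $u\in\cD$.
\end{definition}

Thus an associated diffusion is $\nu$-symmetric and has Dirichlet form $(\cE_0,\cD)$, with no exceptional set of starting points.

\subsection{Main results}

Our first result settles existence and uniqueness.

\begin{theorem}[Existence of Brownian motion]\label{T:exist}
Let $\nu$ be any Borel measure on $T$. A $\nu$-Brownian motion on $(T,r)$ exists if and only if $(r,\nu,0)$ is admissible. In that case its law is unique for every starting point, and it is $\nu$-symmetric with Dirichlet form $(\cE,\cD)$.
\end{theorem}

For instance, on a complete bounded tree the condition is that $\nu$ be finite and charge every non-empty weakly open set (Example~\ref{X:bounded}). Theorem~\ref{T:exist} is part of a description of all regular diffusions.

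\begin{theorem}[Classification of regular diffusions]\label{T:class}
Consider admissible triples $(\tilde r,\nu,\kappa)$, where $\tilde r$ ranges over the compatible metrics on $T$.
\begin{itemize}
\item[(i)] Exactly one diffusion is associated with each such triple. It is regular and has scale $\tilde r$ and speed measure $\nu$.
\item[(ii)] Every regular diffusion on $T$ is associated with such a triple. In particular, it is symmetric.
\item[(iii)] The triple is unique up to replacing it by $(C\tilde r,\nu/C,\kappa/C)$ with a constant $C>0$. The diffusion has no killing inside if and only if $\kappa=0$.
\end{itemize}
\end{theorem}

The next result identifies the role of local compactness.

\begin{theorem}[Continuity in the metric]\label{T:cont}
Let $X$ be associated with an admissible triple $(r,\nu,\kappa)$.
\begin{itemize}
\item[(i)] If $(T,r)$ is locally compact, then the weak and metric topologies agree.
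\item[(ii)] Otherwise there are $x\in T$ and $\eps>0$ such that
\[
 \limsup_{t\downarrow0,\ t\in\Q}r(x,X_t)\ge\eps,\qquad\PP^x\text{-almost surely}.
\]
\end{itemize}
Consequently, for any Borel measure $\nu$, a $\nu$-Brownian motion on $(T,r)$ with $r$-continuous paths exists if and only if {\rm(A1)} and {\rm(A2)} hold. It is then the process of \cite{AEW13}.
\end{theorem}

We finally ask which trees carry a Brownian motion at all. For $x\in T$ and a probability measure $\varpi$ on $\hT$, put
\begin{equation}\label{e:res}
 I_x(\varpi):=2\iint\lambda\big([x,\xi[\,\cap\,[x,\eta[\big)\,\varpi(\dd\xi)\varpi(\dd\eta).
\end{equation}
The \emph{resistance} $\res(x)$ is the infimum of $I_x(\varpi)$ over all $\varpi$ carried by a compact subset of $\partial T$, with $\inf\emptyset=\infty$.

\begin{theorem}[Non-existence, transience and recurrence]\label{T:res}\
\begin{itemize}
\item[(i)] A $\nu$-Brownian motion on $(T,r)$ exists for some $\nu$ if and only if $\res(x)>0$ for all $x\in T$. It then exists for every finite $\nu$ which charges all open balls.
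\item[(ii)] Every $\nu$-Brownian motion satisfies, for $x\in T$ and Borel $f\ge0$,
\begin{equation}\label{e:total}
 \EE^x\int_0^\infty f(X_t)\,\dd t=\res(x)\int p_xf\,\dd\nu .
\end{equation}
Either $\res<\infty$ everywhere or $\res\equiv\infty$. The latter holds if and only if $p_b\equiv1$ for all $b\in T$.
\end{itemize}
\end{theorem}

For locally finite discrete trees the recurrence criterion in (ii) is due to Lyons \cite{Lyo90}. The conditions in \cite[Theorem~4]{AEW13} do not decide recurrence of a complete tree whose ends have Hausdorff dimension one and infinite one-dimensional measure. Part (ii) covers all cases.

\begin{remark}[Separability is necessary]\label{R:sep}
A non-separable $\R$-tree contains, for some $\eps>0$ and $a\ge0$, uncountably many $\eps$-separated points $y_i$ with $a<r(\rho,y_i)<a+\eps/2$. Their weak neighbourhoods $\{y:r(\rho,y\wedge y_i)>a\}$ are pairwise disjoint. For a regular diffusion, the finite measure $U_1(\rho,\cdot)$ would charge each of them. This is impossible.
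\end{remark}

\subsection{Outline}
Section~\ref{S:space} treats the Dirichlet space and its Green kernel. Section~\ref{S:hit} collects properties of arbitrary regular diffusions. We construct the process in Section~\ref{S:constr}, and prove Theorems~\ref{T:exist} and~\ref{T:class} in Section~\ref{S:class}. Theorems~\ref{T:cont} and~\ref{T:res} are proved in Sections~\ref{S:cont} and~\ref{S:res}. Section~\ref{S:ex} contains examples.

\section{The Dirichlet space}\label{S:space}

In this section we approximate $T$ by finite subtrees, compute the Green kernel, and construct cut-off functions.

\subsection{Finite subtrees and the weak topology}\label{S:weak}
Let $T_n$ be the subtree spanned by $\rho$ and the first $n$ points of a dense sequence. Then $[\rho,x[\,\subseteq\bigcup_nT_n$ for every $x\in T$, so $\bigcup_nT_n$ carries $\lambda$ and is dense for every compatible metric. Let $\pi_nx$ be the last point of $[\rho,x]$ in $T_n$. The inverse limit
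\[
 \hT:=\big\{(\xi_n)\in\textstyle\prod_nT_n:\ \pi_n\xi_{n+1}=\xi_n\text{ for all }n\big\}
\]
is compact and metrizable. It contains $T$ via $x\mapsto(\pi_nx)$, and we write $\pi_n\xi:=\xi_n$ and $[\rho,\xi[\,:=\bigcup_n[\rho,\xi_n[$. The sequence $(\xi_n)$ either converges in the completion of $T$ or runs to infinity along a ray. This identifies $\hT$ with the union of the completion and the ends.

The maps $\xi\mapsto c(\pi_na,\pi_nb,\pi_n\xi)$ converge uniformly on $\hT$ to an extension of $c(a,b,\cdot)$. These extensions are continuous and separate points, so they generate the topology of $\hT$. Hence $\hT$ does not depend on the root or on $(T_n)$, and it induces the weak topology on $T$. We use the following facts.

\begin{itemize}
\item[(T1)] For $\xi\in T$, $\pi_n\xi$ tends to $\xi$ along $[\rho,\xi]$. In particular, functions which are continuous along arcs are Borel. For $\xi\in\partial T$, $\pi_n\xi$ eventually leaves every weakly compact subset of $T$, since $\pi_n\xi\to\xi$ in $\hT$.
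\item[(T2)] The components $\{x:c(z,a,x)\ne z\}$ of $T\setminus\{z\}$ are weakly open. Hence a weakly continuous path from $a$ to $b$ visits every point of $[a,b]$.
\item[(T3)] If $w\ge0$ is $\lambda$-integrable on arcs, then $W(\xi):=\int_{[\rho,\xi[}w\,\dd\lambda=\sup_nW(\pi_n\xi)$ is lower semicontinuous on $\hT$. In particular, closed balls are weakly closed, so the weak and metric Borel sets agree.
\item[(T4)] Let $\cL\subseteq\cF$ be the algebra of functions $v\circ\pi_n$ with $n\ge1$ and $v$ Lipschitz on $T_n$. It is uniformly dense in $C(\hT)$, and so it determines finite signed measures on $T$. If $A$ is weakly closed and $x\notin A$, then some $v\in\cL$ has $v(x)=1$ and $v|_A=0$.
\end{itemize}

By the Cauchy--Schwarz inequality, every $f\in\cF$ satisfies
\begin{equation}\label{e:holder}
\begin{aligned}
 |f(x)-f(y)|^2&\le2r(x,y)\,\cE(f),\\
 |f(x)-f(\pi_nx)|^2&\le r(\rho,x)\int_{T\setminus T_n}|\nabla f|^2\dd\lambda .
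\end{aligned}
\end{equation}
Thus $f$ is $r$-continuous, and its restriction to any bounded set is weakly continuous. Note also that (B2) holds if $\nu$ charges all open balls. By (T4), it implies that $\nu$ charges all non-empty weakly open sets.

\subsection{The Green kernel}
We will use the following elementary fact several times.
\begin{itemize}
\item[(W)] In a Hilbert space of functions with continuous point evaluations, a norm-bounded and pointwise convergent sequence converges weakly. Its limit thus lies in every closed subspace containing the sequence.
\end{itemize}

\begin{lemma}[The space $\cD$]\label{L:hilbert}
Assume {\rm(B1)} and $\nu\neq0$, and let $\alpha>0$. Then $\nu+\kappa$ is $\sigma$-finite, and $(\cD,\cE_\alpha)$ is a separable Hilbert space with continuous point evaluations. The bounded elements of $\cC$ are dense in $\cD$. If $f\in\cD$ and $v\in\cL$, then $vf$ and $\min(f^+,1)$ belong to $\cD$.
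\end{lemma}

\begin{proof}
The sets $\{|f|>1\}$, $f\in\cC$, are $r$-open, have finite measure and cover $T$. Countably many of them suffice, which gives $\sigma$-finiteness. Choose a bounded Borel set $A$ with $0<\nu(A)<\infty$. By \eqref{e:holder},
\[
 f(x)^2\le\frac2{\nu(A)}\int f^2\dd\nu+4\,\cE(f)\sup_{y\in A}r(x,y).
\]
So $\cE_\alpha$-Cauchy sequences converge uniformly on bounded sets, and $\cF\cap L^2(\nu+\kappa)$ is complete. It is separable because countably many evaluations separate its elements.

The truncations of $f\in\cC$ lie in $\cC$ and converge to $f$. For $v=v\circ\pi_n\in\cL$ we have $\cE(vf)\le2\|v\|_\infty^2\cE(f)+2\cE(v)\sup_{T_n}f^2$. Hence multiplication by $v$ is a bounded operator, and it preserves $\cC$. Finally, $f\mapsto\min(f^+,1)$ preserves $\cC$ and does not increase the norm, so it preserves $\cD$ by (W).
\end{proof}

Let $g^\alpha(x,y)=g^\alpha_y(x)$ be the reproducing kernel: $g_y^\alpha\in\cD$ and $\cE_\alpha(g^\alpha_y,f)=f(y)$ for all $f\in\cD$. It is symmetric, and $g^\alpha(y,y)>0$ by (B1). We write $g:=g^1$. A diffusion is associated with an admissible triple if and only if
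\begin{equation}\label{e:assoc}
 U_\alpha(x,\dd y)=g^\alpha(x,y)\,\nu(\dd y)\qquad\text{for all }x\in T,\ \alpha>0.
\end{equation}

\begin{lemma}[Green kernel]\label{L:green}
Assume {\rm(B1)} and $\nu\ne0$. Then $g^\alpha>0$ everywhere. With $\phi_\alpha:=g^\alpha_\rho/g^\alpha(\rho,\rho)$,
\begin{equation}\label{e:green}
 g^\alpha(x,y)=\phi_\alpha(x)\phi_\alpha(y)\Big(g^\alpha(\rho,\rho)+2\int_{[\rho,x\wedge y]}\phi_\alpha^{-2}\,\dd\lambda\Big).
\end{equation}
\end{lemma}

\begin{proof}
We drop the superscript $\alpha$. For $v\in\cL$,
\begin{align*}
 g(\rho,y)\big(v(y)-v(\rho)\big)&=\cE_\alpha(g_y,vg_\rho)-\cE_\alpha(g_\rho,vg_y)\\
 &=\frac12\int\nabla v\,(g_\rho\nabla g_y-g_y\nabla g_\rho)\,\dd\lambda .
\end{align*}
Since $\nabla v$ can be any bounded Borel function supported in some $T_n$,
\begin{equation}\label{e:wronski}
 g_\rho\nabla g_y-g_y\nabla g_\rho=2g(\rho,y)\mathbf 1_{[\rho,y]},\qquad\lambda\text{-almost everywhere}.
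\end{equation}
Suppose that $g_\rho$ has a zero, and let $y$ be the first one on an arc from $\rho$. By \eqref{e:wronski}, $g_y/g_\rho$ is constant on $[\rho,y[$, and it vanishes at $\rho$. By continuity $g(y,y)=0$, a contradiction. So $g_\rho>0$, and the root was arbitrary. Dividing \eqref{e:wronski} by $g_\rho^2$ and integrating over $[\rho,x]$ gives \eqref{e:green}.
\end{proof}

\subsection{Cut-off functions}
On an unbounded tree, functions in $\cF$ need not be weakly continuous. The next lemma is the substitute.

\begin{lemma}[Cut-off]\label{L:cut}
Let $f\in\cF$. There are weakly closed sets $A_m\uparrow T$ and functions $\chi_m\in\cF$, with $0\le\chi_m\uparrow1$ and $\chi_m(\rho)=1$, such that
\begin{itemize}
\item[(i)] $f|_{A_m}$ is weakly continuous, and $\chi_m$ vanishes outside $A_m$;
\item[(ii)] $\cE(u-u\chi_m)\to0$ for every bounded $u\in\cF$.
\end{itemize}
\end{lemma}

\begin{proof}
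Choose $n_1<n_2<\dots$ with $\int_{T\setminus T_{n_k}}|\nabla f|^2\dd\lambda\le4^{-k}$. Then
\[
 w:=|\nabla f|\sum_{k\ge1}\mathbf 1_{T\setminus T_{n_k}}\in L^2(\lambda).
\]
With $W$ as in (T3), put $A_m:=\{x\in T:W(x)\le m\}$ and $\chi_m:=(1-W/m)^+$. Outside $T_{n_k}$ we have $w\ge k|\nabla f|$, so $|f-f\circ\pi_{n_k}|\le m/k$ on $A_m$. This proves (i). For (ii), note that
\[
 \cE(u-u\chi_m)\le\int(1-\chi_m)^2|\nabla u|^2\dd\lambda+2m^{-2}\|u\|_\infty^2\,\cE(W).\qedhere
\]
\end{proof}

\section{Hitting times of regular diffusions}\label{S:hit}

In this section $X$ is an arbitrary regular diffusion, with shift operators $\theta_t$. For $\alpha\ge0$ put $F_\alpha(x,y):=\EE^x[e^{-\alpha\tau_y};\tau_y<\infty]>0$, and write $F:=F_1$. Then $F(x,y)<1$ for $x\ne y$. By (T2) and the strong Markov property,
\begin{equation}\label{e:mult}
 F_\alpha(x,z)=F_\alpha(x,y)F_\alpha(y,z)\qquad\text{if }y\in[x,z].
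\end{equation}
The first lemma adapts arguments which are classical on the line \cite{IM65}.

\begin{lemma}[Continuity]\label{L:cont}
For every $\alpha\ge0$, $F_\alpha$ is continuous along arcs in each variable. Moreover, $\inf\{t>0:X_t=x\}=0$, $\PP^x$-almost surely, for every $x\in T$.
\end{lemma}

\begin{proof}
Let $y_n\neq x$ tend to $x$ strictly monotonically along an arc, and let $R_n$ be the time of the first visit to $x$ after $\tau_{y_n}$. We show that $R_n\to0$, $\PP^x$-almost surely. This gives the second claim. It also gives $F_\alpha(x,y_n)F_\alpha(y_n,x)\to1$, and the first claim then follows from \eqref{e:mult}.

Under $\PP^x$ the times $\tau_{y_n}$ decrease to $\sigma:=\inf_n\tau_{y_n}$. On $\{\sigma<\infty\}$, which has positive probability, we have $X_\sigma=x$ and $\sigma\circ\theta_\sigma=0$. The strong Markov property yields $\PP^x\{\sigma=0\}=1$.

Fix $m$ and put $z:=y_m$, $y:=y_{m+1}$. Then $\PP^y\{\tau_x<\tau_z\}>0$. Indeed, a path from $y$ which hits $x$ completes only finitely many round trips from $y$ to $z$ and back before doing so. After the last of them it hits $x$ before $z$. So if this probability were zero, the strong Markov property would give $p_x(y)=0$.

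Under $\PP^y$ the events $\{\tau_{y_n}<\tau_z\}$, $n>m$, decrease to
\[
 \Gamma:=\{\tau_{y_n}<\tau_z\text{ for all large }n\},
\]
and $\PP^y(\Gamma)\ge\PP^y\{\tau_x<\tau_z\}>0$. From $\PP^y(\Gamma)=\PP^y\{\tau_{y_n}<\tau_z\}\,\PP^{y_n}(\Gamma)$ we get $\PP^{y_n}(\Gamma)\to1$. On $\Gamma\cap\{\tau_z<\infty\}$ the compact set $X([0,\tau_z])$ contains $x$. Therefore
\[
 \PP^x\{\tau_z<R_n\}\le\PP^{y_n}\{\tau_z<\tau_x\}\le1-\PP^{y_n}(\Gamma)\longrightarrow0 .
\]
Since $R_n$ is non-increasing, $\lim_nR_n\le\tau_{y_m}$ almost surely. Now let $m\to\infty$.
\end{proof}

For weakly closed $A\subseteq T$, put $\sigma_A:=\inf\{t>0:X_t\notin A\}\le\zeta$. The next lemma is in the spirit of \cite{LR92}. We do not assume that $T$ is a Borel subset of $\hT$; this is part of the proof.

\begin{lemma}[Compact containment]\label{L:tight}
There are weakly compact sets $K_1\subseteq K_2\subseteq\dots\subseteq T$ such that $\sigma_{K_n}\uparrow\zeta$, $\PP^x$-almost surely, for all $x\in T$.
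\end{lemma}

\begin{proof}
Let $q>0$ be rational. The function $\xi\mapsto\PP^\rho\{q<\zeta,\ \xi\in X([0,q])\}$ is upper semicontinuous on $\hT$, by Fatou's lemma and compactness of $X([0,q])$. By regularity, $T$ is the set where at least one of these functions is positive. Hence $T$ is $\sigma$-compact in $\hT$.

In the Polish space $C([0,q],\hT)$, the $T$-valued paths form the complement of the projection of the Borel set $\{(\gamma,t):\gamma(t)\in\partial T\}$. They thus form a universally measurable set. By inner regularity, the law of $X|_{[0,q]}$ on $\{q<\zeta\}$ under $\PP^\rho$ is carried by countably many compact sets of $T$-valued paths. The union of the ranges of a compact set of paths is compact. We therefore find weakly compact $K_n\subseteq T$, increasing in $n$, such that $\PP^\rho$-almost surely each $X([0,t])$, $t<\zeta$, lies in some $K_n$. Shifted paths inherit this property. The strong Markov property at $\tau_x$ transfers it to $\PP^x$.
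\end{proof}

Put
\begin{equation}\label{e:phis}
 \phi(x):=F(x,\rho),\qquad s(x):=\frac1{F(\rho,x)F(x,\rho)} .
\end{equation}
By \eqref{e:mult} and Lemma~\ref{L:cont}, $s$ is continuous and strictly increasing along arcs from $\rho$, and $s(\rho)=1$. The following is a continuum version of the formula for the Martin kernel of a discrete tree \cite{Car72}.

\begin{lemma}[Martin kernel]\label{L:martin}
Almost surely on $\{\zeta<\infty\}$, the limit $X_{\zeta-}$ exists in $\hT$. The measures
\[
 \omega_1^x(B):=U_1(x,B\cap T),\qquad\omega_2^x(B):=\EE^x\big[e^{-\zeta};\ \zeta<\infty,\ X_{\zeta-}\in B\big]
\]
on $\hT$ add up to a probability measure, and
\begin{equation}\label{e:martin}
 \omega_i^x(\dd\xi)=\phi(x)\,s(x\wedge\xi)\,\omega_i^\rho(\dd\xi),\qquad i=1,2 .
\end{equation}
\end{lemma}

\begin{proof}
For $a\ne b$, let $S_k$ be the time at which the $k$th round trip from $a$ to $b$ and back is completed. Then $\EE^xe^{-S_k}\le(F(a,b)F(b,a))^k$, so $S_k\to\infty$ almost surely. Apply this to all pairs from a countable set which meets every non-degenerate arc. By (T2), on $\{\zeta<\infty\}$ none of the projections $c(a',b',X_t)$ can oscillate as $t\uparrow\zeta$. So $X_{\zeta-}$ exists. The two total masses are $1-\EE^xe^{-\zeta}$ and $\EE^xe^{-\zeta}$.

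Fix $i$ and drop it from the notation. The strong Markov property gives $\omega^y\ge F(y,z)\omega^z$ for all $y,z\in T$. Let $I$ be a relatively open subarc of $[\rho,x]$ with end points $a$ and $b$, where $a\in[\rho,b]$. Let $B$ be a Borel subset of the open set $O:=\{\xi\in\hT:x\wedge\xi\in I\}$. By (T2), a path from $x$ cannot enter $O$ before $\tau_b$, and a path from $\rho$ cannot enter $O$ before $\tau_a$. Hence $\omega^x(B)=F(x,b)\omega^b(B)$ and $\omega^\rho(B)=F(\rho,a)\omega^a(B)$. Combined with $\omega^x\ge F(x,a)\omega^a$ and $\omega^\rho\ge F(\rho,b)\omega^b$, this gives
\[
 \frac{F(x,a)}{F(\rho,a)}\,\omega^\rho(B)\le\omega^x(B)\le\frac{F(x,b)}{F(\rho,b)}\,\omega^\rho(B).
\]
The two ratios are $\phi(x)s(a)$ and $\phi(x)s(b)$. To obtain \eqref{e:martin}, cover $[\rho,x]$ by finitely many arcs $I$ on which $s$ has arbitrarily small oscillation.
\end{proof}

\section{Construction of the process}\label{S:constr}

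In this section we prove Theorem~\ref{T:class}(i) in the following form.

\begin{proposition}[Construction]\label{P:constr}
Exactly one diffusion is associated with an admissible triple $(r,\nu,\kappa)$. It is the only diffusion which satisfies \eqref{e:assoc} for $\alpha=1$. It is regular, has scale $r$ and speed measure $\nu$, and
\begin{equation}\label{e:hit}
 F_\alpha(x,b)=g^\alpha(x,b)/g^\alpha(b,b),\qquad x,b\in T,\ \alpha>0 .
\end{equation}
\end{proposition}

We recall what we need from \cite{MR92}. Consider a symmetric Dirichlet form on $L^2(\nu)$, where $\nu$ is a $\sigma$-finite Borel measure on a separable metrizable space. A \emph{nest} is an increasing sequence of closed sets such that the elements of the domain which vanish almost everywhere outside one of them are dense in the domain. A set is \emph{exceptional} if it is disjoint from all members of some nest. A function is \emph{quasi-continuous} if its restrictions to the members of some nest are continuous. The form is \emph{quasi-regular} if there is a nest of compact sets, the elements of a dense subset of the domain have quasi-continuous versions, and countably many quasi-continuous elements of the domain separate points outside an exceptional set. It is \emph{local} if it vanishes on pairs of functions with disjoint supports.

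A local quasi-regular form has the following properties \cite[Theorem~IV.3.5 and Sections~IV.3, IV.5, V.1]{MR92}.
\begin{itemize}
\item[(M1)] Quasi-continuous functions which agree almost everywhere agree outside an exceptional set.
\item[(M2)] There is a normal, right-continuous strong Markov process such that $U_\alpha f$ is a quasi-continuous version of the $L^2$-resolvent of $f$, for every bounded Borel $f\in L^2(\nu)$. For starting points outside an exceptional set, its paths are almost surely continuous on $[0,\zeta)$.
\item[(M3)] A closed set which this process almost surely avoids, from $\nu$-almost every starting point, is exceptional.
\end{itemize}

\begin{lemma}[Quasi-regularity]\label{L:qr}
Let $(r,\nu,\kappa)$ be admissible, and give $T$ the weak topology. Then $(\cE_0,\cD)$ is a local quasi-regular Dirichlet form on $L^2(\nu)$. Every $f\in\cD$ is quasi-continuous, and only the empty set is exceptional.
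\end{lemma}

\begin{proof}
By (B2), $\cD$ embeds into $L^2(\nu)$. If $k\in L^2(\nu)$ is orthogonal to $\cD$, then the finite signed measure $kg_\rho\nu$ annihilates $\cL$, so $k=0$. Together with Lemma~\ref{L:hilbert}, this shows that the form is densely defined, closed and Markovian. If $f,u\in\cD$ have disjoint supports, then $\min(|f|,|u|)\equiv0$ by (B2). A gradient vanishes $\lambda$-almost everywhere on the zero set of the function, so $\cE_0(f,u)=0$.

Take a sequence in $\cC$ which is dense in $\cD$. Its first $m$ members vanish outside a common compact set, and this gives a nest of compact sets. For $f\in\cD$, the sets $A_m$ of Lemma~\ref{L:cut} form a nest, because $u\chi_m\in\cC$ and $u\chi_m\to u$ in $\cD$ for every bounded $u\in\cC$. So $f$ is quasi-continuous. The functions $vg_\rho$ separate points when $v$ runs through a countable separating subset of $\cL$ containing $1$. Thus the form is quasi-regular.

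Suppose that $x$ lies outside all members $A_m$ of some nest. Let $u\in\cD$ vanish almost everywhere outside $A_m$, and choose $v\in\cL$ with $v(x)=1$ and $v|_{A_m}=0$. Then $uv\equiv0$ by (B2), so $u(x)=0$. By density all elements of $\cD$ vanish at $x$, contrary to (B1).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:constr}]
By Lemma~\ref{L:qr} and (M1), the process in (M2) is a diffusion associated with the triple. For any diffusion, $U_1$ determines $U_\alpha=\sum_{n\ge0}(1-\alpha)^nU_1^{n+1}$ for $0<\alpha<2$. By Laplace inversion it determines the right-continuous functions $t\mapsto\EE^xf(X_t)$, $f\in C(\hT)$, and hence the laws $\PP^x$. This proves uniqueness.

Since $\{b\}$ is not exceptional, (M3) gives $\nu\{p_b>0\}>0$. By the Markov property and Lemma~\ref{L:green}, $p_b(x)\ge U_1p_b(x)>0$. So the diffusion is regular.

To prove \eqref{e:hit}, suppose first that $b\in\,]x,z[$ for some $z$. Let $O$ be the component of $T\setminus\{b\}$ which contains $z$. Then $U_\alpha(x,O)=F_\alpha(x,b)U_\alpha(b,O)$ and $U_\alpha(b,O)>0$. By \eqref{e:green} with root $b$,
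\[
 g^\alpha(x,y)=\frac{g^\alpha(x,b)}{g^\alpha(b,b)}\,g^\alpha(b,y),\qquad y\in O .
\]
Integrating over $O$ gives \eqref{e:hit}. For general $b\ne x$, approach $b$ from within $]x,b[$. Both sides of \eqref{e:hit} converge, by Lemma~\ref{L:cont} and \eqref{e:green}.

Finally, take $b$ as the root, so that $\phi_\alpha=F_\alpha(\cdot,b)$. For bounded Borel $f\ge0$, \eqref{e:green} gives
\begin{align*}
 \EE^x\int_0^{\tau_b}e^{-\alpha t}f(X_t)\,\dd t&=U_\alpha f(x)-\phi_\alpha(x)U_\alpha f(b)\\
 &=2\int\nu(\dd y)\,f(y)\,\phi_\alpha(x)\phi_\alpha(y)\int_{[b,x\wedge y]}\phi_\alpha^{-2}\,\dd\lambda .
\end{align*}
Let $\alpha=1/n\to0$. The densities on the right converge pointwise to the density in \eqref{e:occ}, since $\phi_\alpha\uparrow p_b$. They increase $\nu$-almost everywhere, since the left hand side increases for every $f$. Monotone convergence gives \eqref{e:occ}.
\end{proof}

\section{Classification (Proof of Theorems~\ref{T:exist} and~\ref{T:class})}\label{S:class}

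Let $X$ be a regular diffusion. We read off a triple from Lemma~\ref{L:martin}, show that $X$ is associated with it, and then prove uniqueness. The original metric plays no role in this construction, and in the next two subsections $r$, $\lambda$, $\cF$ and $\cE$ refer to a new one.

\subsection{The triple}
Recall $\phi$ and $s$ from \eqref{e:phis}. Let $\ell$ be the length measure of the compatible metric $s(x)+s(y)-2s(x\wedge y)$, so that $\ell([\rho,x])=s(x)-1$. Put $h:=1/\phi$ and $\omega:=\omega_1^\rho+\omega_2^\rho$, and define
\begin{equation}\label{e:triple}
 \lambda:=\tfrac12\phi^2\ell,\qquad\nu:=h\,\omega_1^\rho,\qquad\kappa:=h\,\omega_2^\rho|_T .
\end{equation}
Since $\phi$ is continuous and positive on arcs, $r(x,y):=\lambda([x,y])$ is a compatible metric with length measure $\lambda$. Clearly $\nu\ne0$. By \eqref{e:martin}, $\kappa=0$ if and only if $X$ has no killing inside, and
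\begin{equation}\label{e:U1}
 U_1(x,\dd y)=\gamma(x,y)\,\nu(\dd y),\qquad\gamma(x,y):=\phi(x)\phi(y)s(x\wedge y).
\end{equation}

A prime denotes the derivative with respect to $\ell$ along arcs from $\rho$. Then $\nabla f=2h^2f'$ and $\cE(f,u)=\int f'u'h^2\,\dd\ell$. Taking total masses in \eqref{e:martin} gives
\[
 h(x)=\int s(x\wedge\xi)\,\omega(\dd\xi)=1+\int_{[\rho,x]}\omega\{\xi:z\in[\rho,\xi[\,\}\,\ell(\dd z).
\]
Thus $h$ and $\phi$ are absolutely continuous on arcs, and $h'(z)=\omega\{\xi:z\in[\rho,\xi[\,\}$. By Fubini's theorem, every $k$ which is absolutely continuous on arcs satisfies
\begin{equation}\label{e:parts}
 \int_{T_n}k'h'\,\dd\ell=\int k(\pi_n\xi)\,\omega(\dd\xi)-k(\rho).
\end{equation}

\subsection{Identification of the Dirichlet space}
We use a ground state transform. Let $H$ be the Hilbert space of functions $f=\phi u$, where $u$ is absolutely continuous on arcs and
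\[
 \|f\|_H^2:=u(\rho)^2+\int(u')^2\,\dd\ell<\infty .
\]
Since $s(\cdot\wedge y)'=\mathbf 1_{[\rho,y]}$, the reproducing kernel of $H$ is $\gamma$. We write $\gamma_y:=\gamma(\cdot,y)$. For $u=fh$ we have $(u')^2=(f')^2h^2+(f^2h)'h'$. So \eqref{e:parts} gives
\[
 u(\rho)^2+\int_{T_n}(u')^2\dd\ell=\int_{T_n}(f')^2h^2\,\dd\ell+\int(f^2h)(\pi_n\xi)\,\omega(\dd\xi).
\]
By (T1) and Fatou's lemma,
\begin{equation}\label{e:fatou}
 H\subseteq\cF\cap L^2(\nu+\kappa),\qquad\cE_1(f,f)\le\|f\|_H^2\quad\text{for }f\in H .
\end{equation}

Call $U_1k$ a \emph{potential} if $k\in L^2(\nu)$ is bounded and non-negative. By \eqref{e:fatou}, $f\mapsto\int kf\,\dd\nu$ is a bounded functional on $H$. The element which represents it takes the value $\int k\gamma_x\,\dd\nu=U_1k(x)$ at $x$. Hence
\begin{equation}\label{e:pot}
 U_1k\in H,\qquad\langle U_1k,f\rangle_H=\int kf\,\dd\nu\quad\text{for }f\in H .
\end{equation}

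\begin{lemma}[Density]\label{L:dense}\
\begin{itemize}
\item[(i)] The potentials span a dense subspace of $H$.
\item[(ii)] Let $U_1k$ be a potential and $A\subseteq T$ weakly closed. Then
\[
 U^Ak(x):=\EE^x\int_0^{\sigma_A}e^{-t}k(X_t)\,\dd t
\]
defines an element of $H$ which vanishes outside $A$.
\item[(iii)] $H\cap\cC$ is dense in $H$.
\end{itemize}
\end{lemma}

\begin{proof}
We start with a standard argument. Let $v\ge0$ be bounded and $1$-excessive, that is, $e^{-t}\EE^xv(X_t)\uparrow v(x)$ as $t\downarrow0$. Suppose that $v\le f$ for some $f\in H$. Put $k_n:=n(v-nU_{n+1}v)$, so that $0\le k_n\le nv$. By the resolvent equation, the potentials $v_n:=U_1k_n$ equal $nU_{n+1}v$. Hence $v_n\le v$ and $v_n\to v$ pointwise. By \eqref{e:pot},
\[
 \|v_n\|_H^2=\int k_nv_n\,\dd\nu\le\int k_nf\,\dd\nu=\langle v_n,f\rangle_H .
\]
So $\|v_n\|_H\le\|f\|_H$. By (W), $v$ lies in the closed span of the potentials, and $\|v\|_H\le\|f\|_H$.

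(i) By \eqref{e:mult}, $\gamma_y=\gamma(y,y)F(\cdot,y)$. This function is $1$-excessive, because $t+\tau_y\circ\theta_t\downarrow\tau_y$ almost surely by Lemma~\ref{L:cont}. Apply the above with $v=f=\gamma_y$, and recall that the $\gamma_y$ span a dense subspace of $H$.

(ii) The function $v(x):=\EE^x\int_{\sigma_A}^\infty e^{-t}k(X_t)\,\dd t$ is $1$-excessive, because $t+\sigma_A\circ\theta_t\downarrow\sigma_A$. It is at most $U_1k$. So $U^Ak=U_1k-v\in H$ and $\|U^Ak\|_H\le2\|U_1k\|_H$. For starting points outside $A$ we have $\sigma_A=0$.

(iii) Take $K_n$ from Lemma~\ref{L:tight}. The functions $U^{K_n}k$ lie in $H\cap\cC$, are bounded in $H$, and converge pointwise to $U_1k$. Now use (W) and (i).
\end{proof}

\begin{proposition}[Identification]\label{P:ident}
The triple defined by \eqref{e:triple} is admissible, $\cD=H$, and $X$ is associated with the triple.
\end{proposition}

\begin{proof}
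The space $H$ contains the positive function $\phi$, so Lemma~\ref{L:dense}(iii) gives (B1). Together with \eqref{e:fatou} it also gives $H\subseteq\cD$.

We show that $\gamma_y$ is the reproducing kernel of $(\cD,\cE_1)$ at $y$. Let $f\in\cC$ be bounded, and put $v:=s(\cdot\wedge y)$, which is bounded too. We have
\[
 f'(\phi v)'h^2=f'(v'h-vh')=(fh)'v'-(fv)'h' .
\]
Integrating over $T_n$ and using \eqref{e:parts},
\[
 \int_{T_n}f'(\phi v)'h^2\,\dd\ell=(fh)(\pi_ny)-\int(fv)(\pi_n\xi)\,\omega(\dd\xi).
\]
By (T1), $(fv)(\pi_n\xi)$ converges boundedly to $(fv)(\xi)$ for $\xi\in T$, and to $0$ for $\xi\in\partial T$. Since $\omega|_T=\phi\,(\nu+\kappa)$, we obtain $\cE_1(f,\phi v)=f(y)h(y)$. That is, $\cE_1(f,\gamma_y)=f(y)$. By Lemma~\ref{L:hilbert} this extends to all $f\in\cD$. Hence $g=\gamma$. A Hilbert space of functions is determined by its reproducing kernel, so $\cD=H$.

Let $f\in\cF$ vanish $\nu$-almost everywhere, and let $u\in\cC$. Then $\min(|f|,|u|)$ lies in $\cC\subseteq H$ and is orthogonal to all potentials by \eqref{e:pot}. So it vanishes identically, by Lemma~\ref{L:dense}(i). In view of (B1), this proves (B2). The last claim follows from \eqref{e:U1} and Proposition~\ref{P:constr}.
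\end{proof}

\subsection{Uniqueness of the triple}

\begin{lemma}[Uniqueness]\label{L:unique}
Let $X$ be associated with an admissible triple $(r,\nu,\kappa)$.
\begin{itemize}
\item[(i)] Suppose that $X$ also has scale $\tilde r$ and speed measure $\tilde\nu$, where $\tilde r$ is compatible and $\tilde\nu$ is any Borel measure. Then $\tilde r=Cr$ and $\tilde\nu=\nu/C$ for some $C>0$.
\item[(ii)] If $X$ is also associated with an admissible triple $(r,\nu,\tilde\kappa)$, then $\tilde\kappa=\kappa$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Fix $b\ne z$. For $x\in\,]b,z[$ put $S(x):=\int_{[b,x]}p_b^{-2}\dd\lambda$, and define $\tilde S$ likewise with the length measure $\tilde\lambda$ of $\tilde r$. By \eqref{e:occ},
\begin{equation}\label{e:compare}
 S(x)\,\nu=\tilde S(x)\,\tilde\nu\qquad\text{on }T_{b,x}:=\{y:x\in[b,y]\}.
\end{equation}
The sets $T_{b,x}$, $x\in\,]b,z[$, are nested. Each contains a non-empty weakly open set, and so is charged by the $\sigma$-finite measure $\nu$. Hence $\tilde S/S$ is a constant $C$ on $]b,z[$, and $\tilde\lambda=C\lambda$ on $[b,z]$. Any two non-degenerate arcs overlap a common third one in non-degenerate arcs, so $C$ does not depend on $b$ and $z$. Since $T=T_{b,x}\cup T_{z,x}$, \eqref{e:compare} gives $\nu=C\tilde\nu$.

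(ii) By \eqref{e:hit}, $g(x,y)=g(x,x)F(y,x)$. Hence $U_1(x,T)=g(x,x)\int F(y,x)\,\nu(\dd y)$, and $g$ is determined by $X$ and $\nu$. For $v\in\cL$,
\[
 \int vg_\rho^2\,\dd\kappa=v(\rho)g(\rho,\rho)-\cE(g_\rho,vg_\rho)-\int vg_\rho^2\,\dd\nu ,
\]
and the same holds for $\tilde\kappa$. Now use (T4) and $g_\rho>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:class}]
Parts (i) and (ii) are Propositions~\ref{P:constr} and~\ref{P:ident}. The rescaling in (iii) preserves admissibility and $\cD$, and divides both $\cE_\alpha$ and $\nu$ by $C$. So it does not change the diffusion. By Lemma~\ref{L:unique} there is no other freedom. The statement about killing holds for the triple \eqref{e:triple}, and hence for its rescalings.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:exist}]
If $(r,\nu,0)$ is admissible, the associated diffusion is a $\nu$-Brownian motion by Theorem~\ref{T:class}. Conversely, by the same theorem any $\nu$-Brownian motion on $(T,r)$ is associated with an admissible triple whose killing measure is zero. By Lemma~\ref{L:unique}(i), $(r,\nu,0)$ is a rescaling of that triple. So it is admissible, and the process is the unique diffusion associated with it.
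\end{proof}

\section{Continuity in the metric (Proof of Theorem~\ref{T:cont})}\label{S:cont}

A process which stays in a small ball for a positive time produces a function of finite energy supported in that ball. We show that such functions force local compactness.

\begin{proof}[Proof of Theorem~\ref{T:cont}]
(i) Let $\eps>0$ be so small that the closed ball $\bar B(x,2\eps)$ is compact. Let $Z$ be the set of midpoints of the arcs $[x,y]$ with $r(x,y)=2\eps$. Points $y$ with different midpoints are more than $2\eps$ apart, so $Z$ is finite. Intersect, over $z\in Z$, the components of $T\setminus\{z\}$ which contain $x$. This gives a weak neighbourhood of $x$ inside $\bar B(x,2\eps)$.

(ii) By (T3), the set of times $t<\zeta$ with $r(x,X_t)>\eps$ is open. So if the claim fails, then $\PP^x\{\sigma_{\bar B(x,\eps)}>0\}>0$ for all $x$ and $\eps$. By Theorem~\ref{T:class}(iii) we may assume that our triple is \eqref{e:triple}. Lemma~\ref{L:dense}(ii) with $k=\phi$ then gives $f\in\cF$ with $f(x)>0$ which vanishes outside $\bar B(x,\eps)$.

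Let $(x_n)$ be bounded and converge weakly to $x$. Then $f(x_n)\to f(x)$ by \eqref{e:holder}, so eventually $x_n\in\bar B(x,\eps)$. Thus the two topologies agree on bounded sets. By (B1), each point is the centre of a closed ball contained in a weakly compact set. This ball is weakly closed, hence weakly compact, hence compact. So $(T,r)$ is locally compact.

It remains to prove the final statements. Assume (A1). By (i) and (T4), for $\kappa=0$ condition (B1) says that $\nu$ is locally finite, and (B2) says that $\nu$ has full support. So admissibility is (A2), and the equivalence follows from Theorem~\ref{T:exist} and (ii). The domain in \cite{AEW13} consists of the $f\in\cF\cap L^2(\nu)$ which vanish at infinity; we understand it to be closed under $\cE_1$, as in \cite{ALW17}. It contains $\cC$, and each such $f$ is the $\cE_1$-limit of $(f-\eps)^+-(f+\eps)^-\in\cC$ as $\eps\downarrow0$. So its closure is $\cD$, and the two processes agree.
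\end{proof}

\section{Capacity and resistance (Proof of Theorem~\ref{T:res})}\label{S:res}

Theorem~\ref{T:res} rests on a duality between resistance and the capacity
\[
 \capa(x):=\inf\{\cE(f):f\in\cF_c,\ f(x)=1\}\in[0,\infty].
\]

\begin{proposition}[Duality]\label{P:dual}
We have $\capa(x)\ge1/\res(x)$ for all $x\in T$. If $\res>0$ everywhere, then equality holds.
\end{proposition}

The inequality is proved as in \cite{Lyo90,AEW13}. For equality we use the classical method of extremal length and capacitability \cite{Fug57,Mey70}. We need Choquet's theorem \cite[Theorem~III.28]{DM78} in the following form. Let $M$ be an increasing $[0,\infty]$-valued function on the subsets of a compact metric space. Suppose that $M$ is continuous along increasing sequences of sets and along decreasing sequences of compact sets. Then $M(A)=\sup\{M(K):K\subseteq A\text{ compact}\}$ for every Borel set $A$.

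\begin{proof}[Proof of Proposition~\ref{P:dual}]
We may take $x=\rho$. Put $J_\varpi(z):=\varpi\{\xi:z\in[\rho,\xi[\,\}$, so that $I_\rho(\varpi)=2\int J_\varpi^2\,\dd\lambda$. Let $f\in\cF_c$ with $f(\rho)=1$. By (T1), $\int_{[\rho,\xi[}|\nabla f|\,\dd\lambda\ge1$ for all $\xi\in\partial T$. For $\varpi$ carried by a compact subset of $\partial T$ we get
\[
 1\le\Big(\int|\nabla f|\,J_\varpi\,\dd\lambda\Big)^2\le\cE(f)\,I_\rho(\varpi),
\]
which proves the inequality.

Now suppose that $\res>0$ everywhere. Let $y\in T$ and $0<2\eps<\res(y)$. Testing with Dirac measures shows that the compact set $\{\xi\in\hT:\lambda([y,\xi[)\le\eps\}$ lies in $T$, and so equals $\bar B(y,\eps)$. Countably many such balls cover $T$. Hence $\partial T$ is Borel.

Say that $w\in L^2(\lambda)$, $w\ge0$, is a \emph{weight} for $A\subseteq\hT$ if the function $W$ of (T3) is at least $1$ on $A$. Let $M(A)$ be the infimum of $\frac12\|w\|^2$ over these weights, where $\|\cdot\|$ is the norm of $L^2(\lambda)$. We check the hypotheses of Choquet's theorem.

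Let compact sets $K_n$ decrease to $K$, and let $w$ be a weight for $K$. The open set $\{W>1-\eps\}$ contains $K_n$ for large $n$. Hence $M(K_n)\downarrow M(K)$.

Let $A_n\uparrow A$ with $m:=\lim M(A_n)<\infty$. Choose weights $w_n$ for $A_n$ with $\frac12\|w_n\|^2\to m$. For $j\ge n$, $(w_n+w_j)/2$ is a weight for $A_n$, so $(w_n)$ is Cauchy by the parallelogram law. Pass to a subsequence with $\sum_n\|w_{n+1}-w_n\|<\infty$. Then $w_N+\sum_{n\ge N}|w_{n+1}-w_n|$ is a weight for $A$. Letting $N\to\infty$ gives $M(A)\le m$.

Next let $K\subseteq\partial T$ be compact and non-empty. The functionals
\[
 I^n(\varpi):=2\int_{T_n}J_\varpi^2\,\dd\lambda=2\iint r(\rho,\pi_n\xi\wedge\pi_n\eta)\,\varpi(\dd\xi)\varpi(\dd\eta)
\]
are continuous on the compact set of probability measures on $K$, and they increase to $I_\rho$. So their minima $m_n$ increase to $\min I_\rho\ge\res(\rho)$. Let $n$ be so large that $m_n>0$, and let $\varpi$ minimize $I^n$. Differentiating $I^n((1-t)\varpi+t\delta_\xi)$ at $t=0$ gives
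\[
 2\int_{T_n\cap[\rho,\xi[}J_\varpi\,\dd\lambda\ge m_n,\qquad\xi\in K .
\]
Thus $w:=2J_\varpi\mathbf 1_{T_n}/m_n$ is a weight for $K$, and $\frac12\|w\|^2=1/m_n$. Hence $M(K)\le1/\res(\rho)$. By Choquet's theorem, $M(\partial T)\le1/\res(\rho)$.

Finally, let $w$ be a weight for $\partial T$ and put $f:=(1-(1+\eps)W)^+$. This function vanishes outside $\{W\le(1+\eps)^{-1}\}$, which is a compact subset of $T$. So $f\in\cF_c$, $f(\rho)=1$ and $\cE(f)\le\frac12(1+\eps)^2\|w\|^2$. Therefore $\capa(\rho)\le M(\partial T)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:res}]
(i) Condition (B1) implies $\capa<\infty$, and hence $\res>0$, everywhere. Conversely, if $\res>0$ everywhere, then $\capa<\infty$ everywhere. By truncation, (B1) then holds for every finite $\nu$. Condition (B2) holds if $\nu$ charges all open balls, and finite measures with this property exist by separability. Now apply Theorem~\ref{T:exist}.

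(ii) We first show that
\begin{equation}\label{e:capD}
 \capa(\rho)=\inf\{\cE(f):f\in\cD,\ f(\rho)=1\}.
\end{equation}
The inequality $\le$ holds because $\cC\subseteq\cF_c$ is dense in $\cD$. For the converse, let $u\in\cF_c$ with $u(\rho)=1$ vanish outside the weakly compact set $K$. We may assume $0\le u\le1$. Apply Lemma~\ref{L:cut} to $g_\rho$. On the compact set $K\cap A_m$ the function $g_\rho\in L^2(\nu)$ is continuous and positive, so $\nu(K\cap A_m)<\infty$. Hence $u\chi_m\in\cC$, and $\cE(u\chi_m)\to\cE(u)$. This proves \eqref{e:capD}.

Among all $f\in\cD$ with $f(\rho)=1$, the function $\phi_\alpha=F_\alpha(\cdot,\rho)$ minimizes $\cE_\alpha(f,f)$, and the minimum is $1/g^\alpha(\rho,\rho)$. By \eqref{e:capD}, this minimum decreases to $\capa(\rho)$ as $\alpha\downarrow0$. By Proposition~\ref{P:dual}, $g^\alpha(\rho,y)\uparrow\res(\rho)\,p_\rho(y)$. This gives \eqref{e:total}.

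It also follows that $\cE(\phi_\alpha)\to\capa(\rho)$. By \eqref{e:capD} and the parallelogram law, $\nabla\phi_\alpha$ converges in $L^2(\lambda)$. Since $\phi_\alpha\to p_\rho$ pointwise, we get $p_\rho\in\cF$ and $\cE(p_\rho)=\capa(\rho)$. So $p_\rho\equiv1$ if and only if $\res(\rho)=\infty$. Finally, by \eqref{e:holder}, if $\capa$ vanishes at one point then it vanishes at all points.
\end{proof}

\section{Examples}\label{S:ex}

We close with three examples beyond the locally compact setting.

\begin{example}[Complete bounded trees]\label{X:bounded}
Let $(T,r)$ be complete and bounded. Then $T=\hT$ is weakly compact, and all functions in $\cF$ are weakly continuous. So (B1) says that $\nu$ is finite, and (B2) says that $\nu$ charges every non-empty weakly open set. Exactly for these measures a $\nu$-Brownian motion exists. Since $\partial T=\emptyset$, we have $p_b\equiv1$, and \eqref{e:occ} gives $\EE^x\tau_b\le2r(x,b)\nu(T)$. The simplest case which is not locally compact consists of infinitely many unit intervals glued at one end point.
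\end{example}

\begin{example}[The star with infinitely many rays]
Glue countably many half-lines at a point $\rho$, and let $\nu=\beta_i^2\lambda$ on the $i$th one, where $\beta_i>0$. Only (B1) at $\rho$ is in question. If $f\in\cC$ and $f(\rho)=1$, then the $i$th ray contributes to $\cE_1(f,f)$ at least
\[
 \sqrt2\,\beta_i\int|f\,\nabla f|\,\dd\lambda\ge\beta_i/\sqrt2,
\]
where the integral is over that ray. Conversely, if $\sum_i\beta_i<\infty$, then the function equal to $(1-\beta_ir(\rho,\cdot))^+$ on the $i$th ray belongs to $\cC$. So a $\nu$-Brownian motion exists if and only if $\sum_i\beta_i<\infty$. In the coordinates $\beta_ir(\rho,\cdot)$ its Dirichlet form is that of Walsh's Brownian motion with weights proportional to $\beta_i$.

For $\beta_i=1/i$ the tree is complete, and $\nu$ has full support and is finite on bounded sets. Yet there is no $\nu$-Brownian motion. Thus (B1) cannot be replaced by finiteness of $\nu$ on balls.
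\end{example}

\begin{example}[A complete tree without Brownian motion]
Consider the rooted tree with edges of unit length in which every vertex has countably infinitely many children. The ends of an $N$-ary subtree form a compact subset of $\partial T$. The uniform measure $\varpi$ on them has
\[
 I_\rho(\varpi)=2\sum_{k\ge1}N^{-k}=\frac2{N-1}.
\]
Hence $\res(\rho)=0$. By Theorem~\ref{T:res}, this tree carries no $\nu$-Brownian motion, whatever the measure $\nu$.
\end{example}

\end{document}
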